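\documentclass[twocolumn,amssymb,nofootinbib,prd]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\MB}{M_{\rm BH}}
\newcommand{\bG}{\hat{\mathbf G}}
\newcommand{\bK}{\hat{\mathbf K}}
\newcommand{\bT}{\hat{\mathbf T}}
\newcommand{\bH}{\hat{\mathbf H}}
\newcommand{\bN}{\hat{\mathbf N}}
\newcommand{\bJ}{\hat{\mathbf J}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Extreme-mass-ratio systems in collisionless halos:\\ exact response, energy balance and a dipole instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the linear dynamics of a black hole inside an Einstein cluster, the collisionless halo behind many relativistic models of galactic centers, from the Einstein-Vlasov system. Axial and polar perturbations each reduce to a gauge-invariant radial problem of second order, exact in the halo density and free of adjustable sound speeds. For a secondary on a circular orbit we prove a balance law for each multipole, in which gravitational-wave fluxes and resonant drag follow from the same solution. We also show that the halo is unstable wherever its density exceeds $3m^2/[2\pi r^3(r+2m)]$, with $m(r)$ the enclosed mass. The growing solutions are dipolar and are given in closed form, and the threshold is sharp in that sector. Every such halo heavier than $3\sqrt3-1\simeq4.2$ times its black hole is unstable, and so is every Einstein cluster without a central object.
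\end{abstract}

\maketitle

\noindent{\bf{\em Introduction.}}
An extreme-mass-ratio inspiral (EMRI) spends many thousands of cycles near a massive black hole (BH), so its gravitational waves (GWs) record the matter in that region. A standard relativistic model of this matter is the Einstein cluster~\cite{Einstein}, made of collisionless particles on circular geodesics of all orientations. The ``galactic BH'' of Ref.~\cite{GBH} is a widely used example.

Cardoso {\it et al.}~\cite{Source} developed a perturbation theory for EMRIs on such backgrounds. They perturbed the halo as an anisotropic fluid with two prescribed sound speeds, which gives a polar system of fifth order. They left open whether a gauge-invariant formulation exists and whether an energy balance governs the inspiral. The scheme has since been extended to general profiles, expanded in the halo density, and applied to ringdown and tides~\cite{Speeney,Datta,Rahman,Zhao}. These studies keep a fluid closure, on which the polar results depend~\cite{Rainbow}, while collisionless drag is computed separately from local scattering~\cite{Vicente,SpeeneyDF}. A kinetic description was recently listed as an outstanding step~\cite{Lui}.

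Parts of that description are known. The Newtonian sphere of circular orbits has a classical kinetic theory~\cite{MFE,Fridman}. In general relativity, radial stability of the cluster requires $r>6m$~\cite{Gair}, and axial perturbations of isotropic clusters were formulated in Ref.~\cite{Semenzato}. The closest work is by Pal~\cite{Pal}, who treated the axial kinetic response of halos around BHs. For circular orbits he obtained the static equation and a high-frequency limit. He also gave a local, quasistatic argument for an axial instability in a narrow band of radii, without solving the full problem. Earlier, Tremaine~\cite{Tremaine} found numerically that relativistic precession destabilizes the dipole of an orbit-averaged cluster with a single semimajor axis.

Here we obtain the kinetic equations for both parities, at any frequency and to all orders in the density and compactness of the halo. We use them to settle the two questions of Ref.~\cite{Source} for this matter model, and to prove an exact instability criterion. All results are analytic. We set $G=c=1$.

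\noindent{\bf{\em Setup.}}
The background is
\be
ds^2=-a\,dt^2+\frac{dr^2}{b}+r^2d\Omega^2 ,\qquad b=1-2C ,
\ee
with $C=m/r$, $m'=4\pi r^2\rho$ and $ra'/a=2v^2$, where $v^2=C/b$. The particles at radius $r$ have speed $v$. Their orbital frequency, specific energy and specific angular momentum are
\be
\Omega=\frac{v\sqrt a}{r},\quad E=\frac{\sqrt a}{\sqrt{1-v^2}},\quad L=\frac{rv}{\sqrt{1-v^2}} .
\ee
We measure local frequencies in units of $\sqrt a/r$, so that $\omega$ becomes $\varpi=r\omega/\sqrt a$ and $\Omega$ becomes $v$. The epicyclic frequency $\kappa$ and two auxiliary functions are
\begin{align}
\kappa^2&=v^2(1-6C)+\frac{m'}{b},\qquad \eta=\frac{2v(1-v^2)}{\kappa^2},\label{kappa}\\
\Gamma&=\frac{rLE^2}{a\sqrt b}\left(\frac{m'\eta\,a\sqrt b}{LE^2}\right)' .\label{Gamma}
\end{align}
Unless stated otherwise, a BH of mass $\MB$ is surrounded by a halo of mass $M$ whose density $\rho\ge0$ is smooth and supported in $[r_1,r_2]$. We assume that circular orbits there are timelike and individually stable, $r>3m$ and $\kappa^2>0$. Since $m'(r_1)=0$, this implies $r_1>6\MB$.

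We write the perturbed metric as
\be
ds^2=N_r^2dr^2-N^2(dt+n^tdr)^2+r^2\Omega_{AB}\Theta^A\Theta^B ,\label{metric}
\ee
with $\Theta^A=d\theta^A+n^Adr-W^Adt$. Let $Y=Y_{\ell\mm}$ be a spherical harmonic, $\lambda=\ell(\ell+1)$, $D_A$ the derivative on the unit sphere, and $X^A=-\epsilon^{AB}D_BY$. In the polar sector $W^A=0$ and
\begin{align}
N&=\sqrt a\,(1+\phi Y), & N_r^{-1}&=\sqrt b\,(1-\mu Y),\nonumber\\
n^t&=-\frac{i(s+\varpi\alpha)}{\sqrt a}\,Y, & n^A&=\frac{\alpha}{r}D^AY .\label{polarmetric}
\end{align}
In the axial sector $N=\sqrt a$, $N_r^{-1}=\sqrt b$, $n^t=0$ and
\be
n^A=\frac{is}{r}X^A,\qquad W^A=\frac{\sqrt a\,\phi}{r}X^A .\label{axialmetric}
\ee
In the time domain $\varpi$ stands for $i(r/\sqrt a)\partial_t$. At linear order this is Detweiler's ``easy'' gauge~\cite{Thompson}. For $\ell\ge2$ it is fixed completely and algebraically, so our variables are gauge invariant.

Along a great circle with phase $\psi$, a multipole contains only finitely many harmonics $e^{ik\psi}$. Their weights $w_k>0$ are defined by
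\be
\sum_kw_ke^{ik\psi}=\begin{cases}P_\ell(\cos\psi)&\text{polar},\\ v^2P_\ell'(\cos\psi)&\text{axial}.\end{cases}\label{weights}
\ee
The index $k$ runs in steps of two from $-\ell$ to $\ell$ (polar), or from $1-\ell$ to $\ell-1$ (axial). A particle sees harmonic $k$ at the frequency $\sigma_k=\varpi-kv$. The halo perturbation consists of an epicyclic amplitude $x_k$ and a change $f_k$ in the density of guiding centers. We write $\langle x,x'\rangle=\sum_kw_kx_kx_k'$.

The secondary has mass $m_p$ and follows a circular equatorial geodesic at $r_p$. It drives the mode $(\ell,\mm)$ at $\omega=\mm\Omega_p$ with strength
\be
{\cal S}=m_pE_p\sqrt{4\pi(2\ell+1)\,w_\mm(r_p)}\ ,\label{source}
\ee
up to a constant phase. Here $w_\mm=0$ if $\mm$ is not an allowed value of $k$.

\noindent{\bf{\em Evolution equations.}}
Both parities have the same structure. It involves a vector $\vec y$ of auxiliary fields, a momentum $\Pi$ conjugate to $\phi$, and the following coefficients. In the polar sector $\vec y=(d,s,\alpha)$, $\varepsilon=0$, $h_0=-\lambda^2/(4b)$ and
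\begin{align}
\bG&={\rm diag}\left(-b,\ \tfrac14\lambda,\ -\tfrac14\lambda(\lambda-2)\right),\nonumber\\
\vec e(z)&=\left(1,\ -z,\ \tfrac12\lambda v^2-z^2\right),\nonumber\\
\vec g&=\tfrac12\lambda\left(1,\ 0,\ \Lambda/(2b)-m'\eta v\right),\label{polarcoef}
\end{align}
with $\Lambda=\lambda-2+6C$. The remaining metric function is $\mu=bd+\lambda(\alpha-\phi)/2$. In the axial sector $\vec y=(d,s)$, $\varepsilon=1-v^2$, $h_0=\lambda(\lambda-2)/(4b)$, $\vec g=0$ and
\be
\bG={\rm diag}\left(\tfrac14\lambda,\ -\tfrac14\lambda(\lambda-2)\right),\quad \vec e(z)=(1,-z).\label{axialcoef}
\ee
Set $\vec e=\vec e(\varpi)$, $\vec e_k=\vec e(kv)$, $\vec u=\vec g\,\phi+\vec e\,\Pi$ and $P=r\sqrt{ab}\,\Pi$. The {\it Supplemental Material} shows that, for $\ell\ge2$ and for the polar dipole, the linearized Einstein-Vlasov equations are
\begin{subequations}\label{system}
\begin{align}
&r\phi'-\varepsilon\phi=\vec e\cdot\vec y ,\label{E1}\\
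&\bG\vec y+\vec u=m'\sum_kw_kx_k\vec e_k ,\label{E2}\\
&(\sigma_k^2-\kappa^2)x_k=\vec e_k\cdot\vec y-\eta k\sigma_k\phi ,\label{E3}\\
&\sigma_kf_k=k\Gamma\phi ,\label{E4}\\
&\frac{P'-{\cal S}\delta(r-r_p)}{\sqrt{ab}}+\varepsilon\Pi+\vec g\cdot\vec y+h_0\phi\nonumber\\
&\qquad+\sum_kw_k\left[m'\eta k(\sigma_kx_k+\eta k\phi)+f_k\right]=0 .\label{E5}
\end{align}
\end{subequations}
Every coefficient is fixed by $m(r)$.

Only $\phi$ and $P$ carry radial derivatives, so at fixed $\omega$ everything else can be eliminated algebraically. For $\ell\geq2$, Eqs.~\eqref{E2} and \eqref{E3} give $\bT x=-J$, where
\begin{align}
\bT&={\rm diag}(\sigma_k^2)-\bK,\qquad J_k=\vec e_k\cdot\bG^{-1}\vec u+\eta k\sigma_k\phi,\nonumber\\
(\bK x)_k&=\kappa^2x_k+m'\,\vec e_k\cdot\bG^{-1}\sum_jw_jx_j\vec e_j .\label{TK}
\end{align}
Inserting $x$, $\vec y$ and $f_k$ in Eqs.~\eqref{E1} and \eqref{E5} leaves the master equations
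\be
r\phi'=\frac12\frac{\partial{\cal H}}{\partial\Pi},\qquad
P'=-\frac{\sqrt{ab}}{2}\frac{\partial{\cal H}}{\partial\phi}+{\cal S}\delta(r-r_p).\label{master}
\ee
They are generated by the quadratic form
\begin{align}
{\cal H}={}&\Big[h_0+\sum_kw_k\Big(m'\eta^2k^2+\frac{k\Gamma}{\sigma_k}\Big)\Big]\phi^2+2\varepsilon\phi\Pi\nonumber\\
&-\vec u\cdot\bG^{-1}\vec u-m'\langle J,\bT^{-1}J\rangle .\label{H}
\end{align}
The halo therefore adds no radially propagating wave. It acts as a dispersive medium for GWs of both parities.

\noindent{\bf{\em Boundary conditions and resonances.}}
Where $\rho=0$, the functions
\be
\Psi^{\rm pol}=\frac{8rb\,\Pi}{\lambda\Lambda},\qquad \Psi^{\rm ax}=\frac{8r\sqrt b\,\Pi}{\lambda(\lambda-2)}\label{Psi}
\ee
are the standard Zerilli-Moncrief and Cunningham-Price-Moncrief variables~\cite{Martel}. We impose $\Psi\to\Psi_\infty e^{i\omega r_*}$ at infinity and $\Psi\to\Psi_He^{-i\omega r_*}$ at the horizon, with $dr_*/dr=1/\sqrt{ab}$. The matter needs no boundary condition.

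Inside the halo, Eq.~\eqref{master} is singular at two kinds of radii. Corotation resonances have $\omega=k\Omega(r)$. Collective epicyclic resonances have $\omega=\omega_j(r)$, where the {\it local frequencies} $\omega_j$ are the roots of $\det\bT$. As $\rho\to0$ the latter become the Lindblad resonances $\sigma_k=\pm\kappa$. Solutions are continued through both kinds by the retarded prescription $\omega\to\omega+i0$.

The stiffness matrix $\bK$ can be diagonalized exactly. Its eigenvalues are
\begin{align}
K_0&=\kappa^2-m'/b=v^2(1-6C),\nonumber\\
K_1&=\kappa^2+2v^2m',\qquad K_2=\kappa^2-\tfrac12v^4m',\label{Keig}
\end{align}
and $\kappa^2$ on the remaining directions, with $K_0$ absent in the axial sector. They do not depend on $\ell$. The largest is $K_1$, and it equals $v^2$ at the critical density
\be
\rho_c=\frac{3m^2}{2\pi r^3(r+2m)} .\label{rhoc}
\ee
This density also appears in Ref.~\cite{Pal}, as the zero of a static axial permeability. With
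\be
p=6C,\qquad q=6C\left(\rho/\rho_c-1\right),
\ee
we have $K_0=v^2(1-p)$ and $K_1=v^2(1+q)$.

\noindent{\bf{\em Environment and stability.}}
In the polar dipole $k=\pm1$, and Eqs.~\eqref{system} have solutions with $\phi=\Pi=f_k=0$ in which each shell evolves independently. Their frequencies obey
\be
\left(\frac{\omega^2}{\Omega^2}+p\right)\left(\frac{\omega^2}{\Omega^2}-q\right)=4\,\frac{\omega^2}{\Omega^2} .\label{quartic}
\ee
This leads to three statements, proved in the {\it Supplemental Material}.

(i) {\it Suppose that a spacetime is an Einstein cluster on an interval of radii where $r>3m$ and $\rho>\rho_c$. For every smooth profile $\chi(r)$ compactly supported in that interval, there is an exact solution of the linearized Einstein-Vlasov system with the same support and amplitude $\chi(r)e^{\gamma(r)t}$, where
\be
\frac{2\gamma^2}{\Omega^2}=\sqrt{(4+q-p)^2+4pq}-(4+q-p)>0 .\label{gamma}
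\ee
It is not pure gauge. No assumption is needed outside the interval.}

(ii) {\it If $\rho<\rho_c$ throughout the halo, every polar dipole perturbation is, in a suitable gauge, bounded in time at each radius. Moreover, all local frequencies are real and simple, for every $\ell\ge2$ and both parities.}

(iii) {\it If $\rho\le\rho_c$ throughout the halo, then
\be
\MB+M\le\frac{\MB}{(1-4\MB/r_1)^{3/2}}<3\sqrt3\,\MB .\label{massbound}
\ee
Heavier halos are therefore unstable. So is every Einstein cluster with smooth density and no central object.}

The mechanism is relativistic. Stiffness $K_0$ acts on a sideways displacement of a shell, and $K_1$ on the pattern in which counter-rotating streams are displaced oppositely. The shell is unstable when the two lie on opposite sides of the centrifugal term $v^2$. In Newtonian gravity $p=0$ and the displacement is neutral. Relativistic precession removes this degeneracy. For $p,q\ll1$,
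\be
\gamma\simeq3C\,\Omega\sqrt{\rho/\rho_c-1}\ .
\ee
The dipole instability occupies the whole supercritical region. The axial quadrupole has imaginary local frequencies only for $K_2<v^2<K_1$, which is the exact form of the narrow band found in Ref.~\cite{Pal}.

Because (i) is local, it applies to the collisionless galactic BH~\cite{GBH}, for which
\be
m=\MB+\frac{M(r-2\MB)^2}{(a_0+r)^2}.
\ee
Take $M=10\MB$ and $a_0=10M$, the benchmark of Ref.~\cite{Source}. Then $\rho/\rho_c\simeq1.06$ at $r=20\MB$ and $\rho/\rho_c\simeq2.0$ at $r=30\MB$. At the second radius $\gamma\simeq0.15\,\Omega$, so the perturbation $e$-folds in about one orbit. For $\MB\ll M\ll a_0$ the instability sets in at $r\simeq(3\MB^2a_0^2/M)^{1/3}$. With $\MB=4\times10^6M_\odot$, $M=10^{12}M_\odot$ and $a_0=10\,$kpc, this radius is $0.06\,$pc, and the $e$-folding time at $0.08\,$pc is about $2\times10^7\,$yr.

\noindent{\bf{\em Fluxes from orbiting particles.}}
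Let $\dot\cE_p$ be the rate at which the retarded multipole $(\ell,\mm)$ does work on the secondary, for $\ell\ge2$ and $\mm\ne0$. The corresponding torque is $\dot\cE_p/\Omega_p$. Assume that the resonances are nondegenerate: they lie at distinct radii, the resonant roots $\omega_j$ are simple, and $\omega_j'$ or $\Omega'$ is nonzero there. For a subcritical halo this holds for almost every $\Omega_p$, by (ii) and Sard's theorem. Then every retarded solution of Eq.~\eqref{master} satisfies
\be
-\dot\cE_p=\frac{\lambda(\lambda-2)\omega^2}{64\pi}\left(|\Psi_\infty|^2+|\Psi_H|^2\right)+\sum_{\rm res}\dot\cE_{\rm res}.\label{balance}
\ee
The first term is the GW flux to infinity and into the BH. A collective resonance, with $\bT\hat x=0$ and $\hat x$ real, contributes
\be
\dot\cE_{\rm res}=\frac{\omega\,a\sqrt b\;m'}{8r\,|\omega_j'|}\,
\frac{|\langle\hat x,J\rangle|^2}{\sum_kw_k\sigma_k\hat x_k^2},\label{lindblad}
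\ee
and a corotation resonance contributes
\be
\dot\cE_{\rm res}=-\frac{|\omega|\,a\sqrt b\;\Gamma\,w_k}{4r\,|\Omega'|}\,|\phi|^2 .\label{corot}
\ee
Both are evaluated at the resonant radius. The fields are logarithmically singular there, but the amplitudes $\langle\hat x,J\rangle$ and $\phi$ that enter the respective formulas are finite. Equation~\eqref{corot} includes the resonance $k=\mm$ at the secondary's own orbit.

These expressions extend the resonant torques of stellar and disk dynamics~\cite{LBK,TW,Hirata} to a fully relativistic, self-gravitating sphere. They show that the GW flux alone does not determine the inspiral, and they supply the missing terms from the same radial solution. The exchange can have either sign. In a subcritical halo and for $\omega>0$, a collective resonance with $k\Omega<\omega<(k+1)\Omega$ absorbs energy, and one with $(k-1)\Omega<\omega<k\Omega$ releases it. Corotation absorbs energy when $\Gamma<0$, that is, when the phase-space density of circular orbits decreases outward.

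\noindent{\bf{\em Discussion.}}
For an Einstein cluster, the density profile determines the linear response completely. The resulting radial problem has the same order as in vacuum, and it yields radiation and drag together. It also restricts the backgrounds: a collisionless halo of circular orbits cannot be stationary unless $\rho\le\rho_c$. Above that density, Eq.~\eqref{balance} describes the forced response only on times short compared with the growth time.

Several questions remain. Statement (ii) does not exclude isolated unstable modes with $\ell\ge2$. The instability concerns exactly circular orbits; a spread of eccentricities may weaken or remove it, and it does not apply to a true fluid with the same stress tensor. The balance law holds multipole by multipole. If the secondary lies inside the halo, we expect the sum over $\ell$ to need the usual Coulomb cutoff. We have not evaluated fluxes numerically, nor computed the secular change of the halo, which is of second order in $m_p$.

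\onecolumngrid
\begin{center}{\Large\bf Supplemental material}\end{center}

\section{Perturbation equations}

We use throughout the background identities
\be
\frac1b=1+2v^2,\qquad b(1-v^2)=1-3C,\qquad r(v^2)'=\frac{m'-C}{b^2},\qquad \kappa^2=b\left[r(v^2)'+2v^2(1-v^2)\right].\label{ids}
\ee
For each multipole we write the quadratic Lagrangian as $(8\pi)^{-1}\int dr\sqrt{ab}\,(Q_g+Q_m)$, with gravitational and matter parts. In Lagrangians a product $uv$ of amplitudes means ${\rm Re}(\bar uv)$, and $\varpi$ is Hermitian.

\subsection{Gauge}

The ansatz \eqref{metric} sets $\delta g_{AB}$ and the polar part of $\delta g_{tA}$ to zero. For $\ell\geq2$, the trace-free part of $\delta g_{AB}$ fixes $\xi^A$, its trace fixes $\xi^r$, and $\delta g_{tA}$ fixes $\xi^t$, all algebraically. For $\ell=1$ there is no trace-free harmonic, and $\xi^A$ remains free.

No field equation is lost by imposing the gauge in the action. Let $\cE^{\mu\nu}$ be the perturbation of $G^{\mu\nu}-8\pi T^{\mu\nu}$. It is conserved, because the background is a solution and the matter follows geodesics. Variation of the polar fields gives $\cE^{tt}=\cE^{tr}=\cE^{rr}=\cE^{rA}=0$. The $t$, $r$ and $A$ components of $\nabla_\nu\cE^{\mu\nu}=0$ then give in turn $\cE^{tA}=0$, $\cE^A{}_A=0$, and the vanishing of the trace-free part of $\cE^{AB}$. Variation of the axial fields gives $\cE^{tA}=\cE^{rA}=0$, and the $A$ component then gives $\cE^{AB}=0$.

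\subsection{Response of the halo}

Let $\gamma_{ij}$ be the metric on a surface of constant $r$. The mass shell is $\gamma^{ij}p_ip_j+(p_r-n^ip_i)^2/N_r^2=-1$. With $L^2=\Omega^{AB}p_Ap_B$ and $\cA=n^ip_i$, the Hamiltonian $H=-p_t$ near a circular orbit is
\be
H=V(r,L)+U+\frac{(p_r-\cA)^2}{2M_r}+\dots,\qquad V=\sqrt{a\left(1+\frac{L^2}{r^2}\right)},\qquad M_r=\frac{E}{ab}.
\ee
Here $U=V\phi Y$ (polar) or $U=W^Ap_A$ (axial). The omitted terms are cubic in the metric perturbation and the departure from circular motion. The minimum of $V$ lies at the radius $r_c(L)$ of the circular orbit, and Eq.~\eqref{ids} gives
\be
\partial_r^2V=\frac{E\kappa^2}{br^2},\qquad \frac{dr_c}{dL}=\frac{\sqrt a\,b\,\eta}{E}.
\ee

We pass to guiding-center coordinates $(x,p_r;z)$, with $z\in T^*S^2$, by the time-one flow of the function $p_r\,r_c(L)$. This map is canonical. It sets $r=r_c(L)+x$ and advances $z$ along its great circle by the angle $p_r\,dr_c/dL$. To quadratic order,
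\be
H=E(L)+U+\frac{(p_r-\cA)^2}{2M_r}+\frac{E\kappa^2}{2br^2}x^2+x\,\partial_rU+p_r\,{\cal G},\qquad {\cal G}=\frac{dr_c}{dL}\,\partial_\psi U ,\label{Hgc}
\ee
where all fields are evaluated at $(r_c(L),z)$.

The unperturbed distribution of rest mass is $F(L)\delta(x)\delta(p_r)$. From $T^{tt}=\rho/a$, the rest mass per unit radius is $m'\sqrt{a/b}/E$. It also equals $8\pi^2FL\,dL/dr$, so
\be
8\pi^2F=\frac{m'\eta\,a\sqrt b}{LE^2}.\label{F}
\ee
The Vlasov flow deforms the support of the distribution into a nearby graph $x(t,z)$, $p_r(t,z)$, which carries a density $F+\delta F$. At linear order the graph obeys the oscillator equations of \eqref{Hgc}, with time derivative $\partial_t+\Omega\partial_\psi$, and
\be
(\partial_t+\Omega\partial_\psi)\,\delta F=\frac{dF}{dL}\,\partial_\psi U .\label{vlasov}
\ee
The source of Einstein's equations is the metric variation of $-H$, integrated against the distribution. Its linear part therefore follows from varying the metric in $\int d^4z\,(F{\cal L}_{\rm osc}-\delta F\,U)$ at fixed $x$ and $\delta F$. Here
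\be
{\cal L}_{\rm osc}=\tfrac12M_r(\dot x-{\cal G})^2+\cA\,(\dot x-{\cal G})-\frac{E\kappa^2}{2br^2}x^2-x\,\partial_rU\label{Losc}
\ee
is the Lagrangian of the oscillator, with $p_r$ eliminated.

To separate the angles, define $\cY=Y$ (polar) or $\cY=vX^Ap_A/L$ (axial). Decompose $\cY=\sum_k\cY_k$ with $\partial_\psi\cY_k=ik\cY_k$. Averages over all circular orbits at one radius are diagonal in $\ell$, $\mm$, parity and $k$, and are independent of $\mm$. The addition theorem for $Y_{\ell\mm}$ then shows that $|\cY_k|^2$ has average $w_k/4\pi$. In the axial case one first differentiates the theorem at both points along the normal to the orbit, which turns $P_\ell$ into $P_\ell'$. The weights are positive because they are Fourier coefficients of Gegenbauer polynomials.

From Eqs.~\eqref{polarmetric} and \eqref{axialmetric},
\be
U=E\phi\cY,\qquad r\,\partial_rU=E(r\phi'-\varepsilon\phi)\cY,\qquad \cA=\frac{iE}{\sqrt a}\sum_kc_k\cY_k ,
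\ee
with $c_k=s+(\varpi+kv)\alpha$ (polar) or $c_k=s$ (axial). We take Eq.~\eqref{E1} as the definition of $d$. Then $r\phi'-\varepsilon\phi+\sigma_kc_k=\vec e_k\cdot\vec y$ in both sectors. Put
\be
x=rb\sum_kx_k\cY_k,\qquad \delta F=-\frac{\sqrt{ab}}{8\pi^2EL}\frac{dr_c}{dL}\sum_kf_k\cY_k .
\ee
Equations \eqref{F} and \eqref{vlasov} give Eq.~\eqref{E4}. The $k$th component of $\dot x-{\cal G}$ is $-i\sqrt a\,b\,(\sigma_kx_k+\eta k\phi)$. Inserting this in Eq.~\eqref{Losc} and summing over particles yields
\be
Q_m=\sum_kw_k\Big\{m'\big[(\sigma_kx_k+\eta k\phi)^2-\kappa^2x_k^2-2x_k\,\vec e_k\cdot\vec y-2\eta kc_k\phi\big]+2f_k\phi\Big\}.\label{Qm}
\ee

The derivatives of $P_\ell$ at $1$ give the moments that we need. In the polar sector,
\be
\sum_kw_k=1,\qquad \sum_kw_kk^2=\frac\lambda2,\qquad \sum_kw_k\Big(k^2-\frac\lambda2\Big)^2=\frac{\lambda(\lambda-2)}8 .\label{mompol}
\ee
In the axial sector,
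\be
\sum_kw_k=\frac{\lambda v^2}2,\qquad \sum_kw_kk^2=\frac{\lambda(\lambda-2)v^2}8 .\label{momax}
\ee
Odd moments vanish. Thus the term in $c_k$ in Eq.~\eqref{Qm} equals $-\lambda m'\eta v\,\alpha\phi$ in the polar sector and zero in the axial sector.

\section{The secondary on a circular orbit}

On a circular orbit the first-order change of $H$ is just $U$, so the secondary adds $-m_pU$ to the Lagrangian. This gives the source ${\cal S}=4\pi m_pE_p\bar\cY_p$ in Eq.~\eqref{E5}, where $\cY_p$ is the value of $\cY$ on the equatorial orbit at $t=0$. The addition theorem gives $|\cY_p|^2=(2\ell+1)w_\mm/4\pi$, which is Eq.~\eqref{source}. Since $dH/dt=\partial_tH$, the work done by one multipole is
\be
\dot\cE_p={\rm Re}\,(m_p\,\partial_tU)=-\frac{\omega}{4\pi}\,{\rm Im}\big[\bar\phi(r_p)\,{\cal S}\big].\label{work}
\ee
Totals are sums over $\ell$, both signs of $\mm$, and both parities.

\section{Master equations}

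Foliating by surfaces of constant $r$, the Einstein-Hilbert Lagrangian density is, up to a divergence,
\be
16\pi{\cal L}_g=\sqrt{-\gamma}\left[N_rR(\gamma)+\frac{(E^i{}_i)^2-E_{ij}E^{ij}}{N_r}\right],\qquad E_{ij}=\tfrac12\left(\partial_r-\pounds_n\right)\gamma_{ij}.\label{EH}
\ee

\subsection{Axial sector}

Write $W^A=WX^A$ and $n^A=-\beta X^A$, so that $W=\sqrt a\,\phi/r$ and $\beta=-is/r$. The field $X^A$ is divergence free, with $\int|X|^2d\Omega=\lambda$ and $\int|D_{(A}X_{B)}|^2d\Omega=\lambda(\lambda-2)/2$. The shear of $W^A$ enters $R(\gamma)$, the shear of $n^A$ enters $E_{AB}$, and the mixed components of $E_{ij}$ contain $W'-\dot\beta$. The quadratic part of Eq.~\eqref{EH} is
\be
16\pi{\cal L}_g=\sqrt{\frac ab}\,r^2\left[\frac{\lambda br^2}{2a}(W'-\dot\beta)^2+\frac{\lambda(\lambda-2)}2\left(\frac{W^2}a-b\beta^2\right)\right].
\ee
By Eq.~\eqref{E1}, $d=r^2(W'-\dot\beta)/\sqrt a$. Hence $Q_g=\vec y\cdot\bG\vec y+h_0\phi^2$, with the coefficients \eqref{axialcoef}.

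\subsection{Polar sector}

Write $n^A=D^A\zeta$. Then $R(\gamma)=2(1-D^2N/N)/r^2$ and
\be
E^t{}_t=\frac{N'-\partial_t(Nn^t)-D\zeta\cdot DN}{N},\quad E^A{}_B=\frac{\delta^A_B}{r}-D^AD_B\zeta,\quad E_{tA}=\tfrac12\big(N^2D_An^t-r^2D_A\dot\zeta\big).
\ee
Per unit solid angle, $16\pi{\cal L}_g=2N_r(N-D^2N)+{\cal X}/N_r$, where
\be
{\cal X}=2r^2NE^t{}_t\Big(\frac2r-D^2\zeta\Big)+N\Big[2-2rD^2\zeta+r^2\big((D^2\zeta)^2-|DD\zeta|^2\big)\Big]+\frac{2|E_{tA}|^2}{N}.
\ee
Define $\Delta=r\phi'+\varpi(s+\varpi\alpha)$, which equals $d+\lambda v^2\alpha/2$ by Eq.~\eqref{E1}. Insert Eq.~\eqref{polarmetric} and drop total derivatives at second order. The terms of order zero, one and two in ${\cal X}/\sqrt a$ are
\be
\frac2b,\qquad \frac{2\phi}b+4\Delta+2\lambda(1+v^2)\alpha,\qquad 2\lambda\alpha\Delta-2\lambda(1-v^2)\alpha\phi+\lambda\alpha^2+\frac\lambda2s^2 .
\ee
The quadratic part of $2N_r(N-D^2N)$ is $2\sqrt{a/b}\,[\mu^2+(1+\lambda)\mu\phi]$. Therefore
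\be
Q_g=\frac{\mu^2+\lambda\mu\phi}b-(2\mu-\lambda\alpha)\Delta-\lambda(1+v^2)\mu\alpha-\lambda(1-v^2)\alpha\phi+\frac\lambda2\alpha^2+\frac\lambda4s^2 .
\ee
The field $\mu$ does not appear in $Q_m$. Its equation is $\mu=bd+\lambda(\alpha-\phi)/2$, and eliminating it gives
\be
Q_g=-bd^2+\frac\lambda4s^2-\frac{\lambda(\lambda-2)}4\alpha^2+\lambda\phi\,d+\frac{\lambda\Lambda}{2b}\phi\alpha-\frac{\lambda^2}{4b}\phi^2 .
\ee
Together with the $c_k$ term of $Q_m$, this is $\vec y\cdot\bG\vec y+2\phi\,\vec g\cdot\vec y+h_0\phi^2$, with the coefficients \eqref{polarcoef}.

In both sectors we now treat $d$ as independent and add $2\Pi\,(\vec e\cdot\vec y-r\phi'+\varepsilon\phi)$ to $Q_g+Q_m$. Variation of $\Pi$, $\vec y$, $x_k$ and $\phi$ gives Eqs.~\eqref{E1}, \eqref{E2}, \eqref{E3} and \eqref{E5}.

\subsection{Vacuum limit and gauge invariance}

In a vacuum region we can rescale $t$ so that $a=b$. The Zerilli-Moncrief function is~\cite{Martel}
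\be
\Psi^{\rm pol}=\frac{2r}\lambda\left[\tilde K+\frac2\Lambda\big(b^2\tilde h_{rr}-rb\tilde K'\big)\right].
\ee
In our gauge $\tilde K=-2b\alpha$ and $\tilde h_{rr}=2\mu/b-2(r\alpha)'-r\alpha b'/b$, so $\Psi^{\rm pol}=4rb(2\mu-\lambda\alpha)/(\lambda\Lambda)$. Equation \eqref{E2} gives $2\mu-\lambda\alpha=2\Pi$. The Cunningham-Price-Moncrief function is $\Psi^{\rm ax}=-2r^3(W'-\dot\beta)/(\lambda-2)$, and Eq.~\eqref{E2} gives $d=-4\Pi/\lambda$. This proves Eq.~\eqref{Psi}.

For real $\omega$ and any normalization of $t$, Eqs.~\eqref{E2} and \eqref{E5} in vacuum give
\be
\phi=-\frac{4b^2(\lambda-2)}{\lambda\Lambda^2}\frac{P'}{\sqrt{ab}}\quad\text{(polar)},\qquad \phi=-\frac{4b}{\lambda(\lambda-2)}\frac{P'}{\sqrt{ab}}\quad\text{(axial)},
\ee
up to real multiples of $P$. In both cases
\be
{\cal F}\equiv\frac\omega{4\pi}\,{\rm Im}(\bar\phi P)=\frac{\lambda(\lambda-2)\,\omega}{64\pi}\,{\rm Im}\Big(\bar\Psi\frac{d\Psi}{dr_*}\Big),\label{flux}
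\ee
which is the usual outward GW flux~\cite{Martel}.

For the polar dipole, the residual gauge vector is $\xi^A=\xi D^AY$, $\xi^r=r\xi Y$, $\xi^t=r^2\dot\xi Y/a$, with $\xi(t,r)$ arbitrary. With $B=3v^2-m'\eta v$, it generates
\begin{align}
\phi&=(v^2-\varpi^2)\xi, & \Pi&=-B\xi, & \alpha&=r\xi'+\xi/b, & s&=-6v^2\varpi\xi,\nonumber\\
d&=\Big[\frac{m'-C}{b^2}-\frac{\varpi^2+v^2}b\Big]\xi, & x_k&=\Big[\eta k(\varpi+kv)-\frac1b\Big]\xi, & f_k&=-k\Gamma(\varpi+kv)\xi .\label{gaugemode}
\end{align}
Substitution, using Eq.~\eqref{ids}, shows that these fields solve all five source-free equations \eqref{system} for arbitrary $\rho$.

The axial matter terms can be checked against Ref.~\cite{Pal}. Set $\ell=2$, $\omega=0$ and $\mathsf y=r\phi/\sqrt a$. After eliminating $s$, $x_k$ and $f_k$, Eqs.~\eqref{system} reduce to
\be
\left[a^{3/2}b^{1/2}\Big(1+\frac{2m'v^2}{\kappa^2-v^2}\Big)\mathsf y'\right]'=\frac{6a^{3/2}}{r^2b^{1/2}}\,\mathsf y ,
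\ee
in agreement with Eqs.~(12) and (13) of that paper.

\section{Stability}

The components of $\vec e_k$, viewed as functions of $k$, are mutually orthogonal for $\langle\cdot,\cdot\rangle$, by Eqs.~\eqref{mompol} and \eqref{momax}. They are therefore eigenvectors of $\bK$, and their norms give the eigenvalues \eqref{Keig}. In particular,
\be
K_0\le\bK\le K_1,\qquad K_1-v^2=m'(1+4v^2)-6Cv^2=qv^2 .\label{Kbounds}
\ee
Note that $\rho\le\rho_c$ is equivalent to $m'\le6C^2/(1+2C)$.

\subsection{Growing solutions}

If $\rho>\rho_c$ and $C<1/3$, then $\kappa^2>v^2(1+2C-12C^2)/(1+2C)>0$. Equations \eqref{system} thus hold on the interval in statement (i).

For the polar dipole, $w_{\pm1}=1/2$, $\vec e_k=(1,-kv,0)$, $\vec g=(1,0,B)$ and $\bG={\rm diag}(-b,\frac12,0)$. Write $x_k=X_0+kX_1$ and set $\phi=\Pi=f_k=0$. Equation \eqref{E4} and the third component of Eq.~\eqref{E2} hold trivially. The other two components and Eq.~\eqref{E1} give
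\be
d=-\frac{m'X_0}b,\qquad s=-2m'vX_1,\qquad (\varpi^2-v^2)\alpha=d-\varpi s .\label{dsa}
\ee
Equation \eqref{E3} becomes
\be
(\varpi^2+pv^2)X_0=2v\varpi X_1,\qquad (\varpi^2-qv^2)X_1=2v\varpi X_0 ,\label{X}
\ee
whose determinant is Eq.~\eqref{quartic}. For $q>0$ the two roots for $\omega^2/\Omega^2$ have product $-pq<0$. The negative root is $-\gamma^2/\Omega^2$, with $\gamma$ as in Eq.~\eqref{gamma}. Take $\mm=0$ and
\be
\varpi=\frac{ir\gamma}{\sqrt a},\qquad X_0=\chi(r)e^{\gamma(r)t},\qquad X_1=\frac{\varpi^2+pv^2}{2v\varpi}X_0 .
\ee
Since $\varpi^2-v^2<0$, Eq.~\eqref{dsa} defines smooth fields, and the metric \eqref{polarmetric} is real. The dependence of $\gamma$ on $r$ causes no extra terms, because only $\phi$ and $P$ are differentiated radially.

It remains to verify Eq.~\eqref{E5}, which reads $R\equiv d+B\alpha+m'\eta(\varpi X_1-vX_0)=0$. Multiplying Eq.~\eqref{E3} by $w_kk(\varpi+kv)$ and summing over $k$ gives
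\be
(\varpi^2-v^2)(\varpi X_1-vX_0)-v(d-\varpi s)=\kappa^2(\varpi X_1+vX_0).
\ee
Using this, $\eta\kappa^2=2v(1-v^2)$, and Eqs.~\eqref{ids} and \eqref{dsa}, we find
\begin{align}
(\varpi^2-v^2)R&=(\varpi^2+2v^2)d-3v^2\varpi s+2m'v(1-v^2)(\varpi X_1+vX_0)\nonumber\\
&=\frac{m'}b\left[2v\varpi X_1-(\varpi^2+pv^2)X_0\right]=0 .
\end{align}
The perturbation vanishes outside the support of $\chi$, so it solves the equations on the whole spacetime.

A pure gauge perturbation \eqref{gaugemode} with $\phi=0$ obeys $\ddot\xi=-\Omega^2\xi$, so its $s$ is bounded in time. In our solution $X_1\ne0$ wherever $\chi\neq0$, because $\omega^2=-p\Omega^2$ is not a root of Eq.~\eqref{quartic}. Hence $s$ grows exponentially and the solution is physical. This proves (i).

\subsection{Mass bound}

Suppose $\rho\le\rho_c$. Then
\be
rC'=m'-C\le-\frac{C(1-4C)}{1+2C}.
\ee
Starting from $C(r_1)<1/6$, the compactness decreases, so $r>6m$ for all $r\ge r_1$. Moreover,
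\be
r\frac d{dr}\ln\frac m{(1-4C)^{3/2}}=\frac{m'(1+2C)-6C^2}{C(1-4C)}\le0 .
\ee
Comparing $r_1$ with infinity gives Eq.~\eqref{massbound}. Profiles that approach $\rho_c$ on $[r_1,\infty)$ approach equality in its first inequality.

Without a central object, $C$ starts from zero. There is then a radius with $0<C<1/4$ and $C'>0$. At that radius $m'>C>6C^2/(1+2C)$, so $\rho>\rho_c$ and (i) applies. This proves (iii).

\subsection{Subcritical halos}

If $\rho<\rho_c$ then $r>6m$, and Eq.~\eqref{Kbounds} gives $0<\bK<v^2$. Let there be $n$ harmonics $k$, so that $\det\bT$ is a polynomial of degree $2n$ in $\varpi$. For real $\varpi$, $\bT$ is self-adjoint; call its lowest eigenvalue $\tau(\varpi)$.

At $\varpi=kv$, a vector supported on the single harmonic $k$ has $\langle x,\bT x\rangle=-\langle x,\bK x\rangle<0$, so $\tau<0$. At $\varpi=(k\pm1)v$, every $\sigma_j^2\ge v^2$, because the harmonics are spaced by two, so $\tau>0$. Thus $\tau$ vanishes in each of the $2n$ disjoint open intervals between $kv$ and $(k\pm1)v$. These zeros exhaust the roots of $\det\bT$, which are therefore real, simple and distinct from the corotation frequencies. At a root, $d\tau/d\varpi$ has the sign of $\sum_kw_k\sigma_k\hat x_k^2$. It is positive in the interval above $kv$ and negative in the one below, as stated after Eq.~\eqref{corot}. The same argument applies to the dipole system \eqref{X}.

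Now take any source-free polar dipole perturbation. Since $r>6m$ implies $\kappa^2>m'/b$, we have $B>v^2$ in the halo, and $B=3v^2$ in vacuum. By Eq.~\eqref{gaugemode} we can set $\Pi=0$. The third component of Eq.~\eqref{E2} then reads $B\phi=0$. Consequently $f_k$ oscillates at $k\Omega$, and $(X_0,X_1)$ obeys Eq.~\eqref{X}, which has four distinct real frequencies. The fields $d$ and $s$ follow algebraically from Eq.~\eqref{E2}, and $\alpha$ from Eq.~\eqref{E5}. All are bounded in time at each radius. This proves (ii).

The forced dipole does not contribute to the balance law. For $\mm=\pm1$ we have $\varpi^2=v^2$ at $r_p$. Equations \eqref{system} are then solved by $\alpha={\cal S}\delta(r-r_p)/(\sqrt{ab}\,B)$, with $\phi$, $\Pi$, $d$, $s$, $x_k$ and $f_k$ all zero, and the work \eqref{work} vanishes.

\section{Resonances and energy balance}

Let $\vec\psi=(\phi,P)$, and define the symmetric matrix $\bH$ by $\vec\psi\cdot\bH\vec\psi=\sqrt{ab}\,{\cal H}$. Away from $r_p$, Eq.~\eqref{master} reads
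\be
\vec\psi\,'=\bJ\bH\vec\psi,\qquad \bJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\ee
For real $\omega$, $\bH$ is real, so the flux ${\cal F}$ of Eq.~\eqref{flux} is constant between resonances. At $r_p$, $\phi$ is continuous and $P$ jumps by ${\cal S}$. By Eq.~\eqref{work}, ${\cal F}$ jumps there by $-\dot\cE_p$.

Near a nondegenerate resonance $\omega=\omega_*(r)$, the pole of $\bH$ has rank one:
\be
\bH=\frac{\varsigma(r)\,\vec t(r)\,\vec t(r)^{\,T}}{\omega-\omega_*(r)}+\text{bounded terms},
\ee
with $\varsigma$ and $\vec t$ real and smooth. This follows from Eq.~\eqref{H} and $\partial_\omega\bT=(2r/\sqrt a)\,{\rm diag}(\sigma_k)$, which give
\begin{align}
&\text{collective:} & \omega_*&=\omega_j, & \vec t\cdot\vec\psi&=\langle\hat x,J\rangle, & \varsigma&=-\frac{a\sqrt b\,m'}{2r\sum_kw_k\sigma_k\hat x_k^2};\nonumber\\
&\text{corotation:} & \omega_*&=k\Omega, & \vec t\cdot\vec\psi&=\phi, & \varsigma&=\frac{a\sqrt b\,k\Gamma w_k}{r}.\label{residues}
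\end{align}

Put $\bN=-(\varsigma/\omega_*')\,\bJ\,\vec t\,\vec t^{\,T}$ and ${\cal L}=\ln[\omega-\omega_*(r)]$, with ${\rm Im}\,\omega>0$. Then $\bN^2=0$ and $\vec\psi\,'=(\bN{\cal L}'+\hat{\mathbf R})\vec\psi$ with $\hat{\mathbf R}$ bounded. The substitution $\vec\psi=(1+\bN{\cal L})\vec\chi$ gives
\be
\vec\chi\,'=(1-\bN{\cal L})\left[\hat{\mathbf R}\,(1+\bN{\cal L})-\bN'{\cal L}\right]\vec\chi .
\ee
The coefficient is bounded by a constant times $1+\ln^2|r-r_{\rm res}|$, uniformly as ${\rm Im}\,\omega\to0^+$. This bound is integrable. By Gr\"onwall's inequality and dominated convergence, $\vec\chi$ tends to a continuous function. This defines the retarded continuation, and it shows that $\vec t\cdot\vec\psi=\vec t\cdot\vec\chi$ is finite and continuous.

Since $2i\,{\rm Im}(\bar\phi P)=\vec\psi^{\,\dagger}\bJ\vec\psi$, we obtain
\be
{\rm Im}(\bar\phi P)={\rm Im}(\bar\chi_1\chi_2)+\frac\varsigma{\omega_*'}\,|\vec t\cdot\vec\psi|^2\,{\rm Im}\,{\cal L}.
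\ee
As $r$ increases through the resonance, ${\rm Im}\,{\cal L}$ changes by $\pi\,{\rm sgn}\,\omega_*'$. The flux therefore drops by
\be
\dot\cE_{\rm res}=-\frac{\omega\,\varsigma}{4|\omega_*'|}\,|\vec t\cdot\vec\psi|^2 .
\ee
With Eq.~\eqref{residues}, this is Eq.~\eqref{lindblad} or Eq.~\eqref{corot}.

For the corotation at $r_p$ we have $\vec t=(1,0)$, so $\bN$ annihilates the jump $(0,{\cal S})$. The source then produces the same jump in $\vec\chi$, the field $\phi=\chi_1$ stays continuous, and the two changes of ${\cal F}$ add. Summing all jumps between the horizon and infinity, and evaluating Eq.~\eqref{flux} at both ends, gives Eq.~\eqref{balance}.

\twocolumngrid
\end{document}
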